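\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\renewcommand\P{{\mathbb{P}}}
\newcommand\E{{\mathbb{E}}}
\newcommand\eps{{\varepsilon}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The inverse theorem for random permutations]{An elementary proof of the inverse theorem for random permutation sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inverse Littlewood--Offord theorems explain a large atom of a random sum by
additive structure in its coefficients. Do, Nguyen, Phan, Tran and Vu proved
such a theorem for $S_\pi=\sum_{i=1}^n a_{i\pi(i)}$, where $\pi$ is a uniform
permutation: if $S_\pi$ has a polynomially large atom, then most of the numbers
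$a_{ik}-a_{jk}-a_{il}+a_{jl}$ lie in a proper generalized arithmetic progression
of bounded rank and optimal size. Their proof relies on a permanent inequality
of Roos and on a long-range version of Freiman's theorem.

\vskip2mm

We give a short, self-contained proof of the full theorem that needs neither
result. The permanent inequality is replaced by a direct induction. The
progression is obtained from a set with distinct subset sums, by taking a convex
hull and dividing out short relations. The same argument proves the optimal
inverse theorem of Nguyen and Vu for sums with independent signs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inverse theorems in product spaces}
Given real numbers $w_1,\dots,w_n$ and independent uniform signs
$\xi_1,\dots,\xi_n$, put
\[
S=\sum_{i=1}^n w_i\xi_i .
\]
Sharpening an estimate of Littlewood and Offord, Erd\H{o}s~\cite{Erdos} showed
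that every atom of $S$ has mass $O(n^{-1/2})$ when no $w_i$ vanishes. Tao and
Vu~\cite{TVinverse} asked what can be said about the $w_i$ when some atom has
mass at least $n^{-C}$. The answer involves the following sets.

\begin{definition}
A \emph{symmetric generalized arithmetic progression (GAP) of rank $r$} is a set
\[
Q=\{m_1g_1+\dots+m_rg_r : m_i\in\Z,\ |m_i|\le N_i\},
\]
with $g_i\in\R$ and integers $N_i\ge0$. It is \emph{proper} if the listed sums
are distinct, so that $|Q|=\prod_i(2N_i+1)$. The GAP of rank $0$ is $\{0\}$.
\end{definition}

\noindent{\it Notation.} Subscripts on $O(\cdot)$ and $\Theta(\cdot)$ list the
parameters on which the implied constants depend. We put $[n]=\{1,\dots,n\}$ and
$kX=\{x_1+\dots+x_k:x_i\in X\}$. A \emph{character} of an abelian group is a
homomorphism to the unit circle.

\vskip2mm

The optimal answer is due to Nguyen and Vu \cite[Theorem 2.5]{NgV}.

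\begin{theorem}[Inverse theorem for signed sums]\label{thm:signs}
Fix $C>0$ and $0<\eps<1$, and suppose that $\rho:=\sup_x\P(S=x)\ge n^{-C}$.
Whenever $n^\eps\le n'\le n$, all but at most $n'$ of the $w_i$ lie in a proper
symmetric GAP of rank $r=O_{C,\eps}(1)$ and size
$O_{C,\eps}(\rho^{-1}(n')^{-r/2})$.
\end{theorem}

Their proof has two parts. A Fourier argument, going back to
Hal\'asz~\cite{Halasz}, places most of the $w_i$ in a set $X$ for which $kX$ is
small, with $k$ close to $\sqrt{n'}$. The \emph{long-range inverse theorem}
\cite[Theorem 3.2]{NgV} then covers $X$ by a GAP. This second part is the deep
one. It is deduced from the structure theory of iterated sumsets in
\cite{TVjohn}, which is built on Freiman-type theorems for sets of small
doubling. For other work on sets of polynomial growth, see Sanders~\cite{Sanders}
and Tao~\cite{Tao}.

\subsection{Inverse theorems for random permutations}
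Now let $(a_{ij})$ be a real $n\times n$ array and let $\pi$ be a uniform
permutation of $[n]$. Write
\[
S_\pi=\sum_{i=1}^n a_{i\pi(i)},\qquad
D_q=a_{ik}-a_{jk}-a_{il}+a_{jl}\quad\text{for } q=(i,j,k,l)\in[n]^4 .
\]
Do, Nguyen, Phan, Tran and Vu \cite[Theorem 2.2]{DNPTV} proved the following
counterpart of Theorem~\ref{thm:signs}.

\begin{theorem}[Inverse theorem for arrays]\label{thm:main}
Fix $C>0$ and $0<\eps<1$, and suppose that
\[
\rho:=\sup_x\P(S_\pi=x)\ge n^{-C}.
\]
Whenever $n^\eps\le n'\le n$, there is a proper symmetric GAP $Q$ of rank
$r=O_{C,\eps}(1)$ with
\[
|Q|=O_{C,\eps}\big(\rho^{-1}(n')^{-r/2}\big)
\]
such that $D_q\in Q$ for at least $(1-n'/n)n^4$ quadruples $q$.
\end{theorem}

Taking $a_{ij}=w_iv_j$ gives their inverse theorem for $\sum_i w_iv_{\pi(i)}$
\cite[Theorem 2.1]{DNPTV}, in which $D_q=(w_i-w_j)(v_k-v_l)$. The statement in
\cite{DNPTV} does not display the dependence of the size bound on the fixed
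constant $C$. It appears in the proof there, and we show in
Section~\ref{sect:comments} that it cannot be avoided.

The proof in \cite{DNPTV} transfers the array to a large prime field and bounds
the characteristic function of $S_\pi$ by Roos's permanent inequality
\cite[Theorem 1.4]{Roos}. It then follows both parts of the Nguyen--Vu argument,
ending with an appeal to the long-range inverse theorem.

\section{The new proof}

We prove Theorem~\ref{thm:main} from first principles. The only named results
that we use without proof are Markov's and Bessel's inequalities and
Carath\'eodory's theorem (a point in the convex hull of $Y\subset\R^s$ is a convex
combination of $s+1$ points of $Y$). The main points are these.

\begin{itemize}
\item The long-range inverse theorem is replaced by Theorem~\ref{thm:growth}
below, which we prove in about a page. Freiman's theorem, sumset inequalities
and Minkowski's theorems play no role. This is the principal simplification.

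\vskip2mm

\item Roos's inequality is replaced by Lemma~\ref{lemma:char}. It has a worse
constant, but follows by deleting two random rows and two random columns and
applying induction.

\vskip2mm

\item The short Fourier argument that joins these two statements is that of
\cite{NgV,DNPTV}, and we claim no novelty for it. We give it in full, working on
a torus so that no transfer to a finite field is needed.
\end{itemize}

\subsection{Sets of polynomial growth}
The long-range inverse theorem assumes the relative bound $|kX|\le k^d|X|$. The
Fourier argument supplies the absolute bound $|kX|\le k^d$, and our observation is
that this case is much easier.

\begin{theorem}[Covering by a progression]\label{thm:growth}
Let $d>0$ and let $k$ be an integer that is sufficiently large in terms of $d$.
Suppose that $X\subset\R$ satisfies $0\in X=-X$ and $|kX|\le k^d$. Then $X$ lies
in a proper symmetric GAP of rank $r\le 2d$ and size $O_d(k^{-r}|kX|)$.
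\end{theorem}

The absolute bound lets us lift $X$ to $\{-1,0,1\}^s$ with $s=O_d(\log k)$. In
such a low dimension, every lattice point in $k/2$ times the convex hull of the
lift maps into $kX$. We then divide out short relations until none is left. The
step from dimension $r$ to dimension $r-1$ lowers the admissible dilation factor
by only $O(k/r^2)$. These losses are summable, so the unbounded number of steps
does no harm.

\subsection{Related arguments}
The individual devices are known. Maximal sets with distinct subset sums were
used in inverse Littlewood--Offord theory by Tao and Vu~\cite{TVinverse}. Comparing
an iterated sumset with a dilated convex hull is familiar from the
Shapley--Folkman lemma and from Khovanskii~\cite{Khov}. Making a progression proper
by projecting along a relation occurs in Bilu's account of Freiman's
theorem~\cite{Bilu} and in \cite{TVjohn}; see also \cite[Section 6.4]{JM}.
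Lemma~\ref{lemma:basis} is classical basis reduction in a general norm (compare
\cite{LS}), and we use it as in the discrete John theorem of \cite{TVjohn}. Treating
the rows of the array in pairs is the starting point of Roos~\cite{Roos}, and also
of Hunter, Pohoata and Zhu~\cite{HPZ}. What appears to be new is the combination
that proves Theorem~\ref{thm:growth}, and the induction in Lemma~\ref{lemma:char}.

\section{Three lemmas}

\subsection{The characteristic function}

\begin{lemma}\label{lemma:char}
For every character $\chi$ of the group generated by the $a_{ij}$,
\[
|\E\chi(S_\pi)|\le\exp\Big(-\frac1{128n^3}\sum_{q\in[n]^4}|1-\chi(D_q)|^2\Big).
\]
\end{lemma}

\begin{proof}
Put $f(q)=|1-\chi(D_q)|^2/8\in[0,1/2]$ and $W=\sum_q f(q)$. We prove that
$|\E\chi(S_\pi)|\le e^{-W/(16n^3)}$ by induction on $n$. If $n=1$ then $W=0$, so
let $n\ge2$.

Generate $\pi$ as follows. Choose $q=(i,j,k,l)$ uniformly subject to $i\ne j$ and
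$k\ne l$. Match the rows $i,j$ to the columns $k,l$ in one of the two possible ways
by a fair coin, and independently match the remaining rows and columns uniformly.
The two outcomes of the coin give sums that differ by $D_q$. Given $q$, the coin
therefore contributes to the expectation of $\chi(S_\pi)$ a factor of modulus
\[
\tfrac12|1+\chi(D_q)|=\sqrt{1-2f(q)}\le 1-f(q).
\]
Let $W_q$ be the sum of $f(q')$ over the quadruples $q'$ that use one of the rows
$i,j$ or one of the columns $k,l$. By induction, the remaining
$(n-2)\times(n-2)$ array contributes a factor of modulus at most
$e^{-(W-W_q)/(16n^3)}$. (If $n=2$, this factor is $1$ and $W_q=W$.) Hence
\begin{equation}\label{eqn:step}
|\E\chi(S_\pi)|\le e^{-W/(16n^3)}\,\E_q\big[(1-f(q))\,e^{W_q/(16n^3)}\big].
\end{equation}

The sum $W_q$ has at most $8n^3$ terms, so $W_q/(16n^3)\le1$. Each of the four
indices of a fixed $q'$ is hit with probability $2/n$, so $\E_qW_q\le 8W/n$. Also
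$\E_qf(q)\ge W/n^4$, because $f$ vanishes when $i=j$ or $k=l$. Since
$(1-f)e^u\le 1+2u-f$ for $f\ge0$ and $0\le u\le1$, the expectation on the right of
\eqref{eqn:step} is at most
\[
1+\frac{2}{16n^3}\cdot\frac{8W}{n}-\frac{W}{n^4}=1.\qedhere
\]
\end{proof}

\subsection{Lattices and their quotients}
A \emph{lattice of rank $r$} is the group $\Gamma$ generated by a basis of an
$r$-dimensional real normed space $V$. Given a nonzero $v\in\Gamma$, we write
$z\mapsto\bar z$ for the projection to $V/\R v$, and give this space the norm
$\|\bar z\|=\min_{t\in\R}\|z+tv\|$. A generator of $\Gamma\cap\R v$ extends to a
basis of $\Gamma$, so the image $\bar\Gamma$ is a lattice of rank $r-1$.

\begin{lemma}[Lifting]\label{lemma:lift}
Every element of $\bar\Gamma$ has a preimage $z\in\Gamma$ with
$\|z\|\le\|\bar z\|+\|v\|/2$.
\end{lemma}

\begin{proof}
Take any preimage $z_0\in\Gamma$, choose $t\in\R$ minimizing $\|z_0+tv\|$, and
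round $t$ to a nearest integer.
\end{proof}

\begin{lemma}[Reduced basis]\label{lemma:basis}
Every lattice $\Gamma$ of rank $r\ge1$ has a basis $b_1,\dots,b_r$ such that
\[
\sum_{i=1}^r|m_i|\,\|b_i\|\le5^r\|z\|
\qquad\text{for all } z=\sum_{i=1}^r m_ib_i\in\Gamma .
\]
\end{lemma}

\begin{proof}
The case $r=1$ is clear. For $r\ge2$, let $b_1$ be a shortest nonzero vector of
$\Gamma$, and project along $v=b_1$. Choose a basis $\bar b_2,\dots,\bar b_r$ of
$\bar\Gamma$ by induction, and lift it by Lemma~\ref{lemma:lift}. As
$\Gamma\cap\R b_1=\Z b_1$, the vectors $b_1,\dots,b_r$ form a basis of $\Gamma$. For
$i\ge2$ we have
\[
\|b_i\|\le\|\bar b_i\|+\|b_1\|/2\le\|\bar b_i\|+\|b_i\|/2,
\]
so $\|b_i\|\le2\|\bar b_i\|$. Thus
$T:=\sum_{i\ge2}|m_i|\|b_i\|\le2\cdot5^{r-1}\|\bar z\|\le2\cdot5^{r-1}\|z\|$. Finally
$|m_1|\|b_1\|\le\|z\|+T$, so the whole sum is at most $\|z\|+2T\le5^r\|z\|$.
\end{proof}

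\section{Sets of polynomial growth: proof of Theorem \ref{thm:growth}}

\begin{proof}(of Theorem \ref{thm:growth})
We may assume that $X\ne\{0\}$. For a lattice $\Gamma$, write
$B(R)=\{z\in\Gamma:\|z\|\le R\}$. A \emph{model of rank $r\ge0$} is a lattice
$\Gamma$ of rank $r$, with a homomorphism $\phi:\Gamma\to\R$, such that
\begin{itemize}
\item[(i)] $B(1)$ spans the ambient space, and $X\subset\phi(B(1))$;
\item[(ii)] $\phi(B(R_r))\subset kX$, where $R_r=\frac k2\cdot\frac r{r+1}$.
\end{itemize}
We show that a model exists, and then read off the GAP from a model of least rank.

\vskip2mm

\textit{A model of logarithmic rank.}
Take a longest sequence $x_1,\dots,x_s$ in $X$ whose $2^s$ subset sums are distinct.
Since $0\in X$, we have $2^{\min(s,k)}\le|kX|\le k^d<2^k$, and so
\[
s\le d\log_2k .
\]
Appending any $x\in X$ to the sequence creates two equal subset sums, exactly one
of which uses the new term. Hence $x$ is a combination of the $x_i$ with
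coefficients in $\{-1,0,1\}$. Define
\[
\Gamma=\Z^s,\qquad \phi(z)=\sum_{i=1}^s z_ix_i,\qquad
Y=\{y\in\{-1,0,1\}^s:\phi(y)\in X\}.
\]
Then $\phi(Y)=X$. The set $Y$ is symmetric and contains the standard basis vectors
$e_i$, so its convex hull is the unit ball of a norm on $\R^s$. This norm
satisfies (i).

To check (ii), let $z\in B(k/2)$. By Carath\'eodory's theorem,
$z=\sum_{j=0}^s t_jy_j$ with $y_j\in Y$, $t_j\ge0$ and $\sum_jt_j=k/2$. The
coordinates of $z-\sum_j\lfloor t_j\rfloor y_j$ are integers of absolute value at
most $s+1$, so this vector is a sum of at most $s(s+1)$ vectors $\pm e_i$.
Therefore $z$ is a sum of at most $k/2+s(s+1)\le k$ elements of $Y$, and
$\phi(z)\in kX$.

\vskip2mm

\textit{A model of least rank.}
From now on let $(\Gamma,\phi)$ be a model whose rank $r$ is as small as possible.
Then $1\le r\le s$. Put
\[
h=R_r-R_{r-1}=\frac{k}{2r(r+1)} .
\]
We claim that $\phi$ is injective on $B(h)$. If not, there is a nonzero
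$v\in\Gamma$ with $\phi(v)=0$ and $\|v\|\le2h$. As $\R$ is torsion-free, $\phi$
vanishes on all of $\Gamma\cap\R v$, and so it descends to $\bar\Gamma$. Projection
does not increase norms, so (i) holds for $\bar\Gamma$. By Lemma~\ref{lemma:lift},
each element of $\bar\Gamma$ of norm at most $R_{r-1}$ has a preimage in
$B(R_{r-1}+h)=B(R_r)$, so (ii) holds as well. This gives a model of rank $r-1$, a
contradiction.

Since $h\le R_r$, the claim and (ii) yield
\begin{equation}\label{eqn:ball}
|B(h)|\le|kX|\le k^d .
\end{equation}
By (i), $B(1)$ contains $r$ linearly independent vectors. Their combinations with
integer coefficients in $[0,h/r]$ give at least $(h/r)^r$ points of $B(h)$. As
$r\le d\log_2k$ and $k$ is large, $h/r\ge\sqrt k$. Thus \eqref{eqn:ball} forces
$r\le2d$.

\vskip2mm

\textit{The progression.}
Take the basis $b_1,\dots,b_r$ from Lemma~\ref{lemma:basis}, and put
$N_i=\lfloor5^r/\|b_i\|\rfloor$. Every point $\sum_im_ib_i$ of $B(1)$ has
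$|m_i|\le N_i$ for all $i$. By (i), it follows that every $N_i$ is at least $1$ and
that
\[
X\subset Q:=\Big\{\sum_{i=1}^r m_i\phi(b_i): m_i\in\Z,\ |m_i|\le N_i\Big\}.
\]
Let $u=\lfloor h/(r5^r)\rfloor$. Since $r\le2d$ and $k$ is large, $u\ge1$ and
$u=\Theta_d(k)$. All lattice points $\sum_im_ib_i$ with $|m_i|\le uN_i$ have norm at
most $ur5^r\le h$. As $\phi$ is injective on $B(h)$, the GAP $Q$ is proper. Moreover,
by \eqref{eqn:ball},
\[
|kX|\ge\prod_{i=1}^r(2uN_i+1)\ge\Big(\frac u2\Big)^r\prod_{i=1}^r(2N_i+1)
=\Big(\frac u2\Big)^r|Q| .
\]
Hence $|Q|=O_d(k^{-r}|kX|)$.
\end{proof}

\section{Random sums: proof of Theorem \ref{thm:main} and Theorem \ref{thm:signs}}

\begin{proof}(of Theorem \ref{thm:main})
Assume first that $n\ge n_0$, where $n_0$ is large in terms of $C$ and $\eps$.

\vskip2mm

\textit{A large level set.}
The $a_{ij}$ generate a free abelian group $G\subset\R$ of finite rank. Its
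characters form a torus, with Haar probability measure $\mu$, on which the functions
$\chi\mapsto\chi(x)$, $x\in G$, are orthonormal. In particular
$\P(S_\pi=x)=\int\overline{\chi(x)}\,\E\chi(S_\pi)\,d\mu$ for $x\in G$. Put
\[
\psi(\chi)=\frac1{128n^3}\sum_q|1-\chi(D_q)|^2,\qquad L_m=\{\chi:\psi(\chi)\le m\}.
\]
By Lemma~\ref{lemma:char},
\[
\rho\le\int e^{-\psi}\,d\mu\le\sum_{m\ge1}e^{1-m}\mu(L_m).
\]
Since $\sum_{m\ge1}e^{1-m}2^{m-3}=e/(4e-8)<1$, we can fix an integer $m\ge1$ with
\[
\lambda:=\mu(L_m)\ge2^{m-3}\rho .
\]
As $\lambda\le1$, we have $m\le3+C\log_2n$, and therefore
\[
k:=\Big\lfloor\sqrt{n'/(128m)}\Big\rfloor\ge n^{\eps/3}.
\]

\textit{A set with a small sumset.}
For $x\in G$ let
\[
\delta(x)=\Big(\frac1\lambda\int_{L_m}|1-\chi(x)|^2\,d\mu\Big)^{1/2},
\]
and put $X=\{x\in G:\delta(x)\le1/k\}$. Clearly $0\in X=-X$. The definition of $L_m$
gives $\sum_q\delta(D_q)^2\le128mn^3$. Hence $D_q\notin X$ for at most
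$128mn^3k^2\le n'n^3$ quadruples $q$, and it suffices to cover $X$ by a suitable GAP.

From $|1-\chi(x+y)|\le|1-\chi(x)|+|1-\chi(y)|$ we get
$\delta(x+y)\le\delta(x)+\delta(y)$. Thus every $x\in kX$ satisfies
\[
1\ge\delta(x)^2=2-\frac2\lambda\operatorname{Re}\int_{L_m}\chi(x)\,d\mu,
\]
and so $|\int_{L_m}\chi(x)\,d\mu|\ge\lambda/2$. Bessel's inequality for the
indicator function of $L_m$ now gives $|kX|\lambda^2/4\le\lambda$, that is,
\begin{equation}\label{eqn:sumset}
|kX|\le4/\lambda\le2^{5-m}\rho^{-1}.
\end{equation}

\textit{Conclusion.}
By \eqref{eqn:sumset}, $|kX|\le16n^C\le k^d$ with $d=3C/\eps+1$.
Theorem~\ref{thm:growth} covers $X$ by a proper symmetric GAP of rank $r\le2d$ and size
\[
O_d(k^{-r}|kX|)=O_d\big(m^{r/2}2^{-m}\rho^{-1}(n')^{-r/2}\big)
=O_d\big(\rho^{-1}(n')^{-r/2}\big),
\]
as required.

If $n<n_0$, we only need a proper symmetric GAP of bounded rank and size. Let $X$ be
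the set of all the $D_q$. Then $0\in X=-X$, and $|kX|\le(k+1)^{|X|}\le k^{2n_0^4}$ for
every $k\ge2$. Theorem~\ref{thm:growth}, with $d=2n_0^4$ and $k$ a large constant,
provides the GAP.
\end{proof}

The theorem for independent signs needs only a change of input.

\begin{proof}(of Theorem \ref{thm:signs})
Let $G$ be generated by the $w_i$, and put
$\psi(\chi)=\frac1{128}\sum_i|1-\chi(2w_i)|^2$. By independence,
\[
|\E\chi(S)|=\prod_{i=1}^n\tfrac12|1+\chi(2w_i)|
\le\prod_{i=1}^n\Big(1-\tfrac18|1-\chi(2w_i)|^2\Big)\le e^{-\psi(\chi)}.
\]
Repeat the preceding proof with this $\psi$. Now $\sum_i\delta(2w_i)^2\le128m$, so
$2w_i\notin X$ for at most $128mk^2\le n'$ indices $i$. (For bounded $n$, take
$X=\{0,\pm2w_1,\dots,\pm2w_n\}$.) Halving the generators of the resulting GAP
finishes the proof.
\end{proof}

\section{Further comments}\label{sect:comments}

\subsection{The dependence on $C$}
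The constant in the size bound of Theorem~\ref{thm:main} has to depend on $C$. Fix $s$
and rationally independent reals $g_1,\dots,g_s$, and let $n$ be a large multiple of
$2^s$. Give each $i\in[n]$ a label $u(i)\in\{0,1\}^s$, using all labels equally often,
and set
\[
a_{ij}=\sum_{p=1}^s u_p(i)u_p(j)g_p .
\]
In the basis $(g_p)$, the coordinates of $S_\pi$ are hypergeometric with variance
$n^2/(16(n-1))$. By Markov's inequality, with probability at least $1/3$ the coordinate
vector lies within Euclidean distance $R$ of its mean, where $R^2=3sn^2/(32(n-1))$.
This ball has volume at most $(2\pi eR^2/s)^{s/2}$, so for large $n$ it contains at most
$(1.7n)^{s/2}$ integer points. Thus $\rho\ge\frac13(1.7n)^{-s/2}\ge n^{-s}$.

For uniform $q\in[n]^4$, the coordinates of $D_q$ are independent and take the values
$0,1,-1$ with probabilities $3/4,1/8,1/8$. So $D_q$ lies in any given proper rational
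subspace with probability at most $3/4$. With $n'=n/5$, the GAP $Q$ must therefore
contain $s$ rationally independent numbers. This forces $r\ge s$ and $|Q|\ge3^s$, whence
\[
\frac{|Q|}{\rho^{-1}(n')^{-r/2}}\ge\frac13\Big(\frac9{8.5}\Big)^{s/2}.
\]
The right-hand side is unbounded in $s$.

\subsection{Scope of the argument}
\begin{itemize}
\item The proofs use only that the coefficients lie in a torsion-free abelian group.
Theorems~\ref{thm:main} and~\ref{thm:growth} therefore hold in any such group.

\vskip2mm

\item We have not reproved the long-range inverse theorem under its relative hypothesis
$|kX|\le k^d|X|$, which Theorems~\ref{thm:signs} and~\ref{thm:main} do not require. Under
that hypothesis $X$ may contain more than $k$ elements with distinct subset sums, and our
construction of a first model does not apply.
\end{itemize}

\end{document}
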